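\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\Id}{\mathrm I}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Diag}{Diag}

\begin{document}
\title{The exact failure rate of ellipsoid fitting below the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is now known that $n$ standard Gaussian vectors in $\R^d$ lie on a centered ellipsoid with probability tending to one when $n\le(1-\eps)d^2/4$. We determine how unlikely it is that they do not. For every $d<n\le(1-\eps)d^2/4$, the failure probability is $(n/d^3)^{d/4}$ up to a factor $e^{O(d)}$. Whenever $n/d\to\infty$, we compute it up to a factor $e^{o(d)}$. For a quadratic number of points it is $\exp(-\frac14 d\log d+O(d))$, which proves and improves the exponential bound anticipated by Bandeira, Maillard, Mendelson and Paquette. We also show that failure, when it occurs, is typically removed by deleting one abnormally short point.
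\end{abstract}

\section{Introduction}

Let $x_1,\dots,x_n$ be independent $\mathcal N(0,\Id_d)$ vectors. An \emph{ellipsoid fit} is a matrix $\Sigma\succeq0$ with $x_i^\top\Sigma x_i=1$ for all $i\in[n]$. This paper concerns the failure probability
\[
q(n,d):=\PP[x_1,\dots,x_n\text{ have no ellipsoid fit}].
\]
It is unchanged by a common rescaling of the points, vanishes for $n\le d$, and is nondecreasing in $n$. Bandeira, Maillard, Mendelson and Paquette \cite{BMMP} proved that $q(n,d)\le C(\beta)n^{-\beta}$ for $n\le\alpha(\beta)d^2$, where $\beta\ge1$ is arbitrary and $\alpha(\beta)$ is small. They expected a bound of the form $2e^{-cd}$, and left it for future work. Since then, three independent works \cite{MW,CPTX,KS} have shown that $q(n,d)$ passes from $o(1)$ to $1-o(1)$ at $n\sim d^2/4$. We find the size of $q(n,d)$ below this threshold.

Let $\nu$ be the semicircle law on $[-2,2]$, and $m_j(u):=\int(s-u)_+^j\,\nu(ds)$. The function $u\mapsto\int s(s-u)_+\,\nu(ds)=m_2(u)+um_1(u)$ decreases strictly from $1/2$ to $0$ on $[0,2]$. For $\alpha\in(0,1/4]$ we can thus define $u_\alpha\in[0,2)$ and $f(\alpha)$ by
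\begin{equation}\label{eq:f}
m_2(u_\alpha)+u_\alpha m_1(u_\alpha)=2\alpha,\qquad f(\alpha):=\frac{\alpha u_\alpha}{m_1(u_\alpha)}.
\end{equation}
We set $f(0):=2$. Since $u_\alpha^2/2\le f(\alpha)\le u_\alpha$, the function $f$ is continuous on $[0,1/4]$ and vanishes only at $1/4$.

\begin{theorem}[The failure rate]\label{thm:main}
Let $d\to\infty$, with $n/d\to\infty$ and $\limsup n/d^2<1/4$. Then
\[
q(n,d)=\left(\frac{e^2+o(1)}{f(n/d^2)}\cdot\frac n{d^3}\right)^{d/4}.
\]
In particular, if $n/d^2\to\alpha\in(0,1/4)$, then
\[
\log q(n,d)=-\frac d4\log d+\frac d4\Big(2+\log\frac{m_1(u_\alpha)}{u_\alpha}\Big)+o(d).
\]
\end{theorem}

\begin{corollary}[All sample sizes]\label{cor:all}
For every $\eps>0$ there are $c,C>0$ such that, whenever $d<n\le(1-\eps)d^2/4$,
\[
\big(cn/d^3\big)^{d/4}\le q(n,d)\le\big(Cn/d^3\big)^{d/4}.
\]
\end{corollary}

\noindent The proof also describes the samples that cannot be fitted.

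\begin{theorem}[One short point]\label{thm:short}
Under the assumptions of Theorem~\ref{thm:main}, fix $\eta>0$ and condition on the event that there is no ellipsoid fit. With conditional probability tending to one, the shortest point has squared norm at most $\eta d$, and the other $n-1$ points have an ellipsoid fit.
\end{theorem}

\noindent\textbf{Where the rate comes from --}
Put $\theta=\sqrt{f(n/d^2)\,d/n}$. We will see that, for a fixed unit vector $v$, the fits of $n-1$ points cannot be expected to make $v^\top\Sigma v$ much larger than $\theta$. A last point of squared norm below $1/\theta$ then cannot be fitted. Such a point appears with probability about $(e/(\theta d))^{d/2}$, which is the expression in Theorem~\ref{thm:main}. Most of the work is to show that no other obstruction is more likely on this scale. We do not determine the exact constant when $n=O(d)$, nor the rate when $n/d^2\to1/4$.

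\subsection{Motivation and related literature}

Ellipsoid fitting arose in work of Saunderson, Chandrasekaran, Parrilo and Willsky on diagonal plus low-rank decompositions \cite{SCPW,SPW}, which also led to the conjectured threshold $d^2/4$. By the correspondence in \cite{SCPW}, $q(n,d)$ is the probability that minimum trace factor analysis fails for a uniformly random subspace of codimension $d$ in $\R^n$. Further connections are surveyed in \cite{PTVW}.

\medskip\noindent\textbf{Earlier results --}
Feasibility for $n\le d^2/\mathrm{polylog}(d)$ was shown in \cite{PTVW,KD}, and for $n\le d^2/C$ in \cite{BMMP,HKPX,TW}. Besides the polynomial bound of \cite{BMMP}, a failure probability $2^{-d^c}$, for a small $c>0$, is noted in \cite[Remark 1.3]{HKPX}. Maillard and Kunisky \cite{MK} studied the transition with the replica method, and Bandeira and Maillard \cite{BM} established it for approximate fits of bounded operator norm. The conjecture was then proved by Misiakiewicz and Wen \cite{MW}, by de la Cerda, Potechin, Tulsiani and Xu \cite{CPTX}, and by Koehler and Sohn \cite{KS}. Below the threshold, their main theorems state that $q(n,d)=o(1)$.

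\medskip\noindent\textbf{Comparison with recent work --}
We use several ideas from these papers, and prove the versions that we need. Universality of the minimal bounded loss (Lemma~\ref{lem:univ}), followed by Gordon's inequality, is the method of \cite{BM}. Separating the large coordinates of a dual vector is an idea of \cite{MW}. So is conditioning on the low-rank part of a candidate fit, which we do in Lemma~\ref{lem:axis}. Correcting an approximate fit through a nuclear norm lower bound, obtained by small-ball estimates in the manner of \cite{RV}, is the approach of \cite{KS}; Lemma~\ref{lem:nuclear} is a simple Gaussian variant. The variational problem behind \eqref{eq:f} also gives the non-Gaussian thresholds of \cite{MK,KS}: in the notation of \cite{KS}, $\alpha=\alpha_\star(3+2f(\alpha)/\alpha)$.

The new part is the passage to very small probabilities. Isoperimetry gives a fit with small $\ell_1$ error outside a very rare event. Duality then reduces the problem to $o(d)$ points, for which we obtain a sharp tail estimate.

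\subsection{The dual semidefinite program}

The following standard alternative is the starting point of our upper bound. It also shows that Theorem~\ref{thm:main} and Corollary~\ref{cor:all} give the probability of the event $(iii)$, which was bounded by $Cn^{-\beta}$ in \cite[Corollary 1.3]{BMMP}.

\begin{lemma}[Dual problem]\label{lem:dual}
If $x_1,\dots,x_n$ span $\R^d$, the following are equivalent.
\begin{itemize}
\item[$(i)$] There is no ellipsoid fit.
\item[$(ii)$] Some $y\in\R^n$ has $\sum_iy_i<0$ and $\sum_iy_ix_ix_i^\top\succeq0$.
\item[$(iii)$] Some $z\in\R^n$ has $\sum_iz_i=0$ and $\sum_iz_ix_ix_i^\top\prec0$.
\end{itemize}
\end{lemma}
\begin{proof}
The convex cone $\{(x_i^\top\Sigma x_i)_i:\Sigma\succeq0\}$ is closed, because $\sum_ix_i^\top\Sigma x_i$ controls $\Tr\Sigma$. Under $(i)$, separating the all-ones vector from this cone gives $(ii)$. Taking $z_i=n^{-1}\sum_jy_j-y_i$ gives $(iii)$. Under $(iii)$, a fit would yield $0=\sum_iz_ix_i^\top\Sigma x_i<0$.
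\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\textbf{Notation --}
By passing to subsequences, we assume throughout that $n/d\to\infty$ and $n/d^2\to\alpha\in[0,1/4)$. We set
\[
\theta:=\sqrt{f(\alpha)d/n},\qquad k:=\lceil\theta^{1/3}d\rceil,\qquad \pi_d(t):=(et/d)^{d/2}.
\]
Then $\theta\to0$, and $2/\theta\le C_0\sqrt d$ for some $C_0=C_0(\alpha)\ge2$. Our goal is
\begin{equation}\label{eq:goal}
q(n,d)=e^{o(d)}\pi_d(1/\theta).
\end{equation}
We fix $\eps,\delta\in(0,1/10)$. Constants $c,C$ may depend on $\alpha,\eps,\delta$ and may change between occurrences, and $d$ is always large. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_*$ for the nuclear norm, and $\ip AB=\Tr(A^\top B)$. We put $W_i:=x_ix_i^\top-\Id_d$. ``With high probability'' means with probability $1-o(1)$.

We use the following classical facts; see \cite{Led,DS} for the first two.
\begin{itemize}
\item[(G1)] If a set has standard Gaussian measure at least $1/2$, the points at distance $R$ or more from it have measure at most $e^{-R^2/2}$. A $1$-Lipschitz function exceeds its mean by $R$ with probability at most $e^{-R^2/2}$.
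\item[(G2)] For $m\ge p$, all singular values of an $m\times p$ standard Gaussian matrix are within $\sqrt p+R$ of $\sqrt m$, with probability at least $1-2e^{-R^2/2}$.
\item[(G3)] For $0<t\le m$, $\PP[\chi_m^2\le t]\le(et/m)^{m/2}$. For $0<t=o(d)$, $\PP[\chi^2_d\le t]=e^{o(d)}\pi_d(t)$.
\item[(G4)] For symmetric $A$ and standard Gaussian $g$, the variable $g^\top Ag-\Tr A$ is centered, with variance $2\|A\|_F^2$ and fourth moment at most $60\|A\|_F^4$.
\end{itemize}

\subsection{Fitting a few points}

Fix signs $\sigma\in\{\pm1\}^k$. We call a matrix $B\succeq0$ \emph{$t$-admissible} for $x_1,\dots,x_k$ if its range lies in their span and
\[
\sigma_i(x_i^\top Bx_i-1)\le-\delta/2\quad(i\in[k]),\qquad\|B\|_F\le1/t,\qquad\Tr B\le\theta^{1/4}.
\]
Let $F_t$ be the event that no $t$-admissible matrix exists. The next lemma says that $F_t$ is hardly more likely than a single point having squared norm below $t$.

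\begin{lemma}[Tail estimate for $k$ points]\label{lem:few}
Uniformly in $\sigma$ and in $t\in[1/\theta,C_0\sqrt d]$,
\[
\PP[F_t]\le e^{o(d)}\pi_d((1+3\delta)t).
\]
Moreover, for each $\eta\in(0,1)$ there is $c_\eta>0$, depending only on $\eta$, such that if $\delta\le\eta/200$, then
\[
\PP\big[F_t,\ \min_{i\le k}|x_i|^2\ge\eta d\big]\le e^{-c_\eta d}\pi_d(t).
\]
\end{lemma}

\begin{proof}
Let $X$ have columns $x_1,\dots,x_k$. Let $\lambda_1\le\dots\le\lambda_k$ be the eigenvalues of $\Gamma:=X^\top X$. The corresponding eigenvectors $a=a_1,\dots,a_k$ can be taken to form a Haar basis, independent of the eigenvalues. Put $J:=\lceil32\log d\rceil$.

\medskip\noindent\textbf{Small eigenvalues --}
If $U\in\R^{k\times j}$ is deterministic with orthonormal columns, the Schur complement formula shows that $(U^\top\Gamma^{-1}U)^{-1}$ is a $j\times j$ Wishart matrix with $d-k+j$ degrees of freedom.

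Take a $(k/d)$-net of the unit sphere of $\R^k$, of size at most $(3d/k)^k=e^{o(d)}$. One of its points $v$ has $v^\top\Gamma^{-1}v\ge\ip va^2/\lambda_1\ge(1-o(1))/\lambda_1$. By (G3), for each fixed $b\in[1/2,2]$,
\begin{equation}\label{eq:l1}
\PP[\lambda_1\le bt]\le e^{o(d)}(ebt/d)^{(d-k)/2}.
\end{equation}
This bound gains a factor $2e^{-2d}$ if we also require $\lambda_k\ge25d$. Indeed, let $\Pi$ be the orthogonal projector onto $X(v^\perp)$. Then $1/(v^\top\Gamma^{-1}v)=\|X-\Pi X\|_\op^2$ is independent of $\Pi X$. If it is at most $3t$ and $\|X\|_\op\ge5\sqrt d$, then $\|\Pi X\|_\op\ge4\sqrt d$. By (G2), the last event has probability at most $2e^{-2d}$.

Next, take a $(1/2)$-net of the orthonormal pairs in $\R^k$, in operator norm, of size at most $5^{2k}$. One of its elements $U$ has $U^\top\Gamma^{-1}U\succeq\Id_2/(4\lambda_2)$. Since $t\le C_0\sqrt d$,
\[
\PP[\lambda_2\le t\log d]\le5^{2k}\,\PP[\chi^2_{2(d-k+2)}\le8t\log d]\le C^d\Big(\frac{t\log d}d\Big)^{d-k}\le d^{-d/5}\pi_d(t).
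\]
Finally, by (G1) and (G2), with probability at least $1-d^{-d}$ we can write $X=X'+Z$, where the least singular value of $X'$ is at least $\sqrt d/2$ and $\|Z\|_F^2\le2d\log d$. At most $J$ singular values of $Z$ exceed $\sqrt d/4$, so $\lambda_{J+1}\ge d/16$.

We may thus discard an event of probability $2d^{-d/5}\pi_d(t)$ and assume $\lambda_2\ge t\log d$ and $\lambda_{J+1}\ge d/16$. Then $R:=\Gamma^{-1}-aa^\top/\lambda_1\succeq0$ satisfies
\begin{equation}\label{eq:R}
\|R\|_F\le\frac{\sqrt J}{t\log d}+\frac{16\sqrt k}d=o(1/t),\qquad\Tr R\le\frac J{t\log d}+\frac{16k}d=O(\theta^{1/3}).
\end{equation}

\noindent\textbf{Two candidates --}
For a $k\times k$ matrix $N=A^\top A$, put $B:=X\Gamma^{-1}N\Gamma^{-1}X^\top$. Then $x_i^\top Bx_i=N_{ii}$, and $B$ has the same nonzero eigenvalues as $A\Gamma^{-1}A^\top$. We first take
\[
N=(1-\delta)\big(\Id_k-aa^\top+\Diag(a(i)^2)\big)+\delta\Diag(1-\sigma_i),
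\]
where $a(i)$ is the $i$-th coordinate of $a$. Here $0\preceq N\preceq2\Id_k$, $N_{ii}=1-\delta\sigma_i$, and $a^\top Na\le\|a\|_4^4+2\delta$. Also $\|B\|_F\le a^\top Na/\lambda_1+2\|R\|_F$, and likewise for the trace. By \eqref{eq:R}, $B$ is $t$-admissible unless
\begin{equation}\label{eq:necessary}
\lambda_1\le(\|a\|_4^4+3\delta)t.
\end{equation}

For the second candidate, let $\mathcal E$ be the event that $V:=\mathrm{span}(a_1,\dots,a_J)$ contains a unit vector of $\ell_1$ norm less than $\sqrt t$. Outside $\mathcal E$, the Hahn--Banach theorem gives $w\in\R^k$ with $\|w\|_\infty\le t^{-1/2}$ and $\ip wv=\ip av$ for all $v\in V$. Put $P:=\Id_k-aw^\top$ and $A:=\Diag(1-\delta\sigma_i)^{1/2}P$. Then $N_{ii}=1-\delta\sigma_i+O(t^{-1/2})$. Since $Pa=0$ and $w\perp a_2,\dots,a_J$,
\[
P\Gamma^{-1}P^\top=PRP^\top\preceq2R+2(w^\top Rw)aa^\top,\qquad w^\top Rw\le\frac{16|w|^2}d\le\frac{16k}{td}=o(1/t).
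\]
So this candidate is $t$-admissible outside $\mathcal E$. Hence $F_t$ requires both $\mathcal E$ and \eqref{eq:necessary}.

\medskip\noindent\textbf{Conclusion --}
For a uniform unit vector $v\in\R^k$, the probability that $\|v\|_1\le2\sqrt t$ is at most the volume of the $\ell_1$ ball of radius $2\sqrt t$ divided by that of the Euclidean unit ball. This ratio is at most $(Ct/k)^{k/2}$. A $k^{-1/2}$-net of the unit sphere of $\R^J$ therefore gives
\[
\PP[\mathcal E]\le(3\sqrt k)^J(Ct/k)^{k/2}=e^{o(d)}(t/d)^{k/2}.
\]
As $\mathcal E$ is independent of the eigenvalues, \eqref{eq:l1} yields $\PP[\mathcal E,\lambda_1\le bt]\le e^{o(d)}\pi_d(bt)$. The first claim follows with $b=1+3\delta$.

For the second claim, put $\gamma:=\eta/30$. If $\|a\|_4^4\le1-\gamma$, we may take $b=1-\gamma/2$. Otherwise $a(i)^2>1-\gamma$ for some $i$. Then $\eta d\le|x_i|^2\le\lambda_1+\gamma\lambda_k$, which together with \eqref{eq:necessary} forces $\lambda_k\ge25d$. This case has probability at most $e^{-2d+o(d)}\pi_d(2t)\le e^{-d}\pi_d(t)$.
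\end{proof}

\subsection{Fitting the remaining points}

We need two facts about typical samples, proven in Sections~\ref{sec:approx} and~\ref{sec:nuclear}. For $L\ge1$, let
\[
\K_L:=\{S:\ \Tr S=1,\ \ \Id_d/(Ld)\preceq S\preceq L\,\Id_d/d\}.
\]

\begin{lemma}[Approximate fit with noise]\label{lem:approx}
Let $B$ be a deterministic symmetric matrix of any size, with $\|B\|_F\le\theta/(1+\eps)$. Let $\xi_1,\dots,\xi_n$ be i.i.d.\ copies of $g^\top Bg-\Tr B$, with $g$ standard Gaussian, independent of the $x_i$. There are $L=L(\alpha,\eps)$ and a random $S\in\K_L$ such that $r_i:=\ip{W_i}S+\xi_i$ satisfies, uniformly in $B$,
\[
\EE|r|^2=o(d),\qquad\EE\|r\|_4^4\le C\theta^2d.
\]
\end{lemma}

\noindent Let $T(y)$ be the Euclidean norm of $y$ after deleting its $d$ entries of largest absolute value.

\begin{lemma}[Nuclear norm bound]\label{lem:nuclear}
There is $\rho=\rho(\alpha)>0$ such that, with high probability, every $y\in[-1,1]^n$ with $T(y)\ge1$ satisfies $\|\sum_iy_ix_ix_i^\top\|_*\ge\rho d^{3/2}T(y)$.
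\end{lemma}

\noindent Isoperimetry turns these into a statement with a very small failure probability.

\begin{lemma}[Fit up to a small $\ell_1$ error]\label{lem:rest}
Let $(1+\eps)/\theta\le t\le C_0\sqrt d$. Fix a $k$-dimensional subspace $E\subset\R^d$ and a matrix $B\succeq0$ with range in $E$, $\|B\|_F\le1/t$ and $\Tr B\le\theta^{1/4}$. With probability at least $1-\exp(-c\,\theta^{2/3}td)$, there is $S\succeq0$ vanishing on $E$ such that
\begin{equation}\label{eq:l1fit}
\sum_{i>k}|x_i^\top(B+S)x_i-1|\le\delta k/2.
\end{equation}
\end{lemma}

\begin{proof}
Let $z_i$ be the component of $x_i$ in $E^\perp$. It is independent of $x_i^\top Bx_i$. Replacing $(n,d)$ by $(n-k,d-k)$ leaves $\alpha$ unchanged and multiplies $\theta$ by $1+o(1)$. We apply Lemma~\ref{lem:approx} to $(z_i)_{i>k}$, with $\eps/2$ and the matrix $B/(1-\Tr B)$, and multiply the solution by $1-\Tr B$. We also apply Lemma~\ref{lem:nuclear} to $(z_i)_{i>k}$. By Markov's inequality, there is a set $\Omega$ of samples $(x_i)_{i>k}$, of measure at least $1/2$, on which the following hold.
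\begin{itemize}
\item[(a)] There is a matrix $S_0$ on $E^\perp$, with eigenvalues in $[1/(2Ld),2L/d]$, such that $r_i:=x_i^\top(B+S_0)x_i-1$ has $|r|=o(\sqrt d)$ and $\|r\|_4^4\le C\theta^2d$.
\item[(b)] For each $y\in[-1,1]^{n-k}$ there is a symmetric matrix $Q$ on $E^\perp$ with $\|Q\|_\op\le1$ and $\sum_iy_ix_i^\top Qx_i\ge cd^{3/2}T(y)\mathbf 1\{T(y)\ge1\}$.
\item[(c)] $|x_i|^2\le2d$ for all $i>k$.
\end{itemize}
Let $c_1>0$ be a small constant. By (G1), with probability at least $1-\exp(-c_1^2tk^2/(2d))$ there is a sample $(x_i')\in\Omega$ with $\sum_i|x_i-x_i'|^2\le c_1^2tk^2/d$. We work on this event, and let $S_0,r,Q$ refer to the sample $(x_i')$.

Let $\mathcal S$ be the set of symmetric matrices on $E^\perp$ with eigenvalues in $[0,3L/d]$. Given $y\in[-1,1]^{n-k}$, take $S:=S_0-Q/(2Ld)\in\mathcal S$ and $\Sigma:=B+S$. By H\"older's inequality, any $d$ entries of $r$ have $\ell_1$ norm at most $C\theta^{1/2}d=o(k)$. Hence
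\begin{equation}\label{eq:typical}
\sum_iy_i(x_i'^\top\Sigma x_i'-1)\le o(k)+o(\sqrt d)\,T(y)-c\sqrt d\,T(y)\mathbf 1\{T(y)\ge1\}.
\end{equation}
Put $\ell_i:=|\Sigma^{1/2}(x_i-x_i')|$. Since $\|\Sigma\|_\op\le\max(1/t,3L/d)=1/t$, we have $|\ell|\le c_1k/\sqrt d$. By (a) and (c), $|\Sigma^{1/2}x_i'|\le2+|r_i|$. Using $|y|\le\sqrt d+T(y)$ and $k=o(d)$, we get
\[
\sum_i|y_i|\,|x_i^\top\Sigma x_i-x_i'^\top\Sigma x_i'|\le4|\ell||y|+2|\ell||r|+|\ell|^2\le5c_1k+o(\sqrt d)\,T(y).
\]
We add this to \eqref{eq:typical}. The terms containing $T(y)$ have a negative sum if $T(y)\ge1$, and are $o(k)$ otherwise. With $c_1=\delta/20$, we conclude that
\[
\max_{y\in[-1,1]^{n-k}}\ \min_{S\in\mathcal S}\ \sum_{i>k}y_i\big(x_i^\top(B+S)x_i-1\big)\le\delta k/2.
\]
The minimax theorem now gives \eqref{eq:l1fit}.
\end{proof}

\subsection{Ending the proof}

The last ingredient, proven in Section~\ref{sec:axis}, limits how thin a fitted ellipsoid can be.

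\begin{lemma}[Bound in a fixed direction]\label{lem:axis}
With probability at least $1/2$, every ellipsoid fit $\Sigma$ of $x_1,\dots,x_n$ has $\Sigma_{11}\le(1+2\eps)\theta$.
\end{lemma}

\noindent\textbf{The lower bound --}
Condition on $x_n$, and apply Lemma~\ref{lem:axis} to the other $n-1$ points in the direction of $x_n$. This is allowed by rotation invariance. With conditional probability at least $1/2$, all their fits satisfy $x_n^\top\Sigma x_n\le(1+3\eps)\theta|x_n|^2$. By (G3),
\[
q(n,d)\ge\frac12\,\PP\Big[\chi^2_d<\frac1{(1+3\eps)\theta}\Big]=e^{o(d)}(1+3\eps)^{-d/2}\pi_d(1/\theta).
\]

\noindent\textbf{The upper bound --}
Let $t_j:=2^j(1+\eps)/\theta$, and let $j_*$ be the first $j\ge0$ with $t_j\ge\sqrt d$. Suppose that there is no fit, and take $y$ from Lemma~\ref{lem:dual}$(ii)$. Let $I$ index its $k$ entries of largest absolute value, and let $\sigma$ be their signs (arbitrary for zero entries).

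Assume that $B$ is $t_0$-admissible for $(x_i)_{i\in I}$, and that $S\succeq0$ vanishes on these points and satisfies \eqref{eq:l1fit} with the sum taken over $i\notin I$. Then
\[
0\le\sum_{i=1}^ny_ix_i^\top(B+S)x_i\le\sum_{i=1}^ny_i-\frac\delta2\sum_{i\in I}|y_i|+\frac{\delta k}2\min_{i\in I}|y_i|<0,
\]
which is impossible. Let $H_\sigma$ be the event that no such pair $(B,S)$ exists for $I=[k]$. We have shown that
\begin{equation}\label{eq:union}
q(n,d)\le\binom nk2^k\max_\sigma\PP[H_\sigma]=e^{o(d)}\max_\sigma\PP[H_\sigma],
\end{equation}
because $k\log(2en/k)=O(d\,\theta^{1/3}\log(1/\theta))$.

Condition on $x_1,\dots,x_k$. Outside $F_{t_0}$, take the largest $j\le j_*$ for which a $t_j$-admissible matrix exists, and apply Lemma~\ref{lem:rest} to it. This gives
\begin{equation}\label{eq:dyadic}
\PP[H_\sigma]\le\PP[F_{t_0}]+\sum_{j<j_*}\PP[F_{t_{j+1}}]\exp(-c\,\theta^{-1/3}2^jd)+\exp(-c\,\theta^{2/3}d^{3/2}).
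\end{equation}
The last term is at most $\exp(-cd^{7/6})$, so it is negligible. In the sum, $\pi_d(t_{j+1})=2^{(j+1)d/2}\pi_d(t_0)$, while $\theta^{-1/3}\to\infty$. Lemma~\ref{lem:few} therefore yields
\[
q(n,d)\le e^{o(d)}\big[(1+3\delta)(1+\eps)\big]^{d/2}\pi_d(1/\theta).
\]
Since $\eps$ and $\delta$ are arbitrarily small, \eqref{eq:goal} and Theorem~\ref{thm:main} follow.\qed

\begin{proof}[Proof of Theorem~\ref{thm:short}]
We may assume $\eta<1/e$. Repeat \eqref{eq:union} and \eqref{eq:dyadic} on the event $\min_i|x_i|^2\ge\eta d$, using the second part of Lemma~\ref{lem:few}. The probability that this event holds and there is no fit is at most
\[
e^{-c_\eta d+o(d)}(1+\eps)^{d/2}\pi_d(1/\theta).
\]
This is $o(q(n,d))$ if $\eps<c_\eta$. By independence and (G3), the probability that some point has $|x_i|^2\le\eta d$ while the other points have no fit is at most $n(e\eta)^{d/2}q(n-1,d)=o(q(n,d))$.
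\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The linear relation among $x_1,\dots,x_{d+1}$ has a uniformly distributed direction. If one of its coefficients exceeds the sum of all the others in absolute value, the triangle inequality for $x\mapsto|\Sigma^{1/2}x|$ excludes a fit. Thus, for $g\sim\mathcal N(0,1)$,
\[
q(d+1,d)\ge\PP[g>\sqrt d]\ \PP[|g|\le d^{-1/2}]^d\ge(c/d)^{d/2}.
\]
Theorem~\ref{thm:main} holds along every sequence satisfying its assumptions. Hence there is an integer $K=K(\eps)$ such that both claimed bounds hold when $d\ge K$ and $Kd\le n\le(1-\eps)d^2/4$. For large $d$ and $d<n<Kd$, use $q(d+1,d)\le q(n,d)\le q(Kd,d)$. The finitely many remaining cases are absorbed in the constants.
\end{proof}

\section{Auxiliary proofs}

\subsection{Gaussian comparison}

Let $G,G_1,G_2,\dots$ be i.i.d.\ GOE matrices, normalized so that $\ip GS\sim\mathcal N(0,2\|S\|_F^2)$ for symmetric $S$. They have the same covariance as $W_i$, and the spectral distribution of $G/\sqrt d$ tends to $\nu$. We use Gordon's inequality in the following form.

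\begin{proposition}[Gaussian min-max inequality \cite{Gor,TOH}]\label{prop:gordon}
Let $\K$ be a compact set of symmetric matrices, $\xi\in\R^m$, and $h\sim\mathcal N(0,\Id_m)$ independent of $G$. For $S\in\K$ and unit $y\in\R^m$, put
\[
\mathsf P:=\sum_{i=1}^my_i(\ip{G_i}S+\xi_i),\qquad\mathsf A:=\ip GS+\ip y{\sqrt2\|S\|_Fh+\xi}.
\]
Then $\PP[\min_S\max_y\mathsf P<b]\le2\,\PP[\min_S\max_y\mathsf A\le b]$ for all $b\in\R$. The same holds with $\min_y\max_S$ on both sides.
\end{proposition}

Let $\varphi(s):=|s|/(1+|s|)$. For a nonempty compact set $\K$ and $\xi\in\R^n$, define
\[
\Phi_W:=\min_{S\in\K}\frac1n\sum_{i=1}^n\varphi\Big(\frac{\ip{W_i}S+\xi_i}\theta\Big),
\]
and define $\Phi_G$ in the same way with $G_i$ in place of $W_i$. When $\alpha>0$ we have $\theta\asymp d^{-1/2}$. In that case, symmetrization and contraction, together with $\EE\|W_i\|_F^2=d(d+1)$, give
\begin{equation}\label{eq:lip}
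\EE\sup_{\|\Delta\|_F\le1}\frac1n\sum_i|\ip{W_i}\Delta|\le\sqrt2+4\sqrt{d(d+1)/n}\le C.
\end{equation}
The same bound holds for the $G_i$.

\begin{lemma}[Universality, after \cite{BM}]\label{lem:univ}
Let $\alpha>0$ and fix $L$. Then $\EE\Phi_W-\EE\Phi_G\to0$, uniformly in $\xi\in\R^n$ and in $\K\subset\{S:\|S\|_\op\le L/d\}$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$. Replace $\K$ by an $(\eta/d)$-net in operator norm, of size at most $(1+2L/\eta)^{d^2}$. By \eqref{eq:lip}, both expectations change by at most $C\eta$. For a large constant $\beta$, the minimum over the net is within $\eta$ of
\[
-\frac1{\beta n}\log\sum_S\exp\Big(-\beta\sum_i\varphi\big((\ip{W_i}S+\xi_i)/\theta\big)\Big).
\]
In this expression we replace the $W_i$ by the $G_i$ one at a time, conditioning on all the other matrices. It suffices to show that
\[
\EE\log\int\exp\Big(-\beta\varphi\big((\ip{W_1}S+b)/\theta\big)\Big)\,\mu(dS)
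\]
changes by $o(1)$ when $W_1$ is replaced by $G$, uniformly over $b\in\R$ and probability measures $\mu$ on the net.

The integral lies in $[e^{-\beta},1]$, where the logarithm is a uniform limit of polynomials. Expanding the powers, we are reduced to the following claim: for fixed $m$ and any $S_1,\dots,S_m\in\K$, the vectors $(\ip{W_1}{S_j}/\theta)_{j\le m}$ and $(\ip G{S_j}/\theta)_{j\le m}$ are at bounded-Lipschitz distance $o(1)$. A linear combination $A$ of the $S_j/\theta$ with fixed coefficients has $\|A\|_F=O(1)$ and $\|A\|_\op=O(d^{-1/2})$. Writing $\lambda_l$ for its eigenvalues,
\[
\EE e^{\mathrm i\ip{W_1}A}=\prod_le^{-\mathrm i\lambda_l}(1-2\mathrm i\lambda_l)^{-1/2}=e^{-\|A\|_F^2+O(d^{-1/2})}=\EE e^{\mathrm i\ip GA}+o(1).
\]
The common covariance of the two vectors is bounded. Along any subsequence on which it converges, they have the same limit law. This proves the claim.
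\end{proof}

When $\alpha=0$ we use the following fact instead. Write $\nu_j$ for the $j$-th moment of $\nu$.

\begin{lemma}[Weighted sums]\label{lem:sc}
Let $y\in\R^n$ be deterministic, with $|y|=1$ and $\|y\|_\infty=o(d^{-1/2})$. Put $M:=d^{-1/2}\sum_iy_iW_i$. Then $\|M\|_\op\le2+o_\PP(1)$, and $d^{-1}\Tr M^j\to\nu_j$ in probability for each $j$.
\end{lemma}

\begin{proof}
Let $m:=\lfloor\|y\|_\infty^{-2}\rfloor$, so that $m/d\to\infty$, and let $M_0:=(md)^{-1/2}\sum_{i\le m}W_i$. By (G2), $\EE\|M_0\|_\op^{2p}\le(2+o(1))^{2p}$ for $p=\lceil\log^2d\rceil$. By \cite{BY}, the spectral distribution of $M_0$ tends to $\nu$.

Expand the expectation of a product of traces of powers of $M$ by Wick's formula. Centering removes the pairings that match the two Gaussian factors of a single $W_i$. Each remaining pairing arranges the matrices in cycles of lengths $l\ge2$. It contributes a power of $d$ times $\prod_{\rm cycles}\sum_iy_i^l$. Since $|\sum_iy_i^l|\le m^{1-l/2}$, each contribution is bounded in absolute value by the corresponding nonnegative contribution for $M_0$. Thus $\EE\Tr M^{2p}\le d(2+o(1))^{2p}$, and Markov's inequality gives the norm bound.

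Now consider the first two moments of $d^{-1}\Tr M^j$. The pairings whose cycles all have length two give exactly the values for $G/\sqrt d$. For $M_0$ the other pairings contribute $o(1)$, because $M_0$ and $G/\sqrt d$ have the same limits $\nu_j$ and $\nu_j^2$. By domination they contribute $o(1)$ for $M$ as well.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:approx}}\label{sec:approx}

We argue along an arbitrary sequence of matrices $B$, which gives uniformity. Take $\K=\K_L$. We first show that $\EE\Phi_W\to0$ for a suitable $L$.

\medskip\noindent\textbf{The case $\alpha>0$ --}
By \eqref{eq:f}, the function $\psi_0(s):=(s-u_\alpha)_+/m_1(u_\alpha)$ has $\int\psi_0\,d\nu=1$ and
\[
\Big(\int s\psi_0\,d\nu\Big)^2=2\alpha\int\psi_0^2\,d\nu+2f(\alpha).
\]
Approximating it on $[-2,2]$, we find a continuous $\psi$, bounded between positive constants, with $\int\psi\,d\nu=1$ and
\[
\mu:=\int s\psi\,d\nu>\mu':=\Big(2\alpha\int\psi^2\,d\nu+\frac{2f(\alpha)}{(1+\eps)^2}\Big)^{1/2}.
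\]
The matrix $S_*:=\psi(G/\sqrt d)/\Tr\psi(G/\sqrt d)$ lies in $\K_L$ for a constant $L$. In the notation of Proposition~\ref{prop:gordon}, the semicircle law, (G4) and Chebyshev's inequality give
\[
\min_y\max_S\mathsf A\ge\ip G{S_*}-\big|\sqrt2\|S_*\|_Fh+\xi\big|\ge(\mu-\mu'-o_\PP(1))\sqrt d.
\]
So $\min_y\max_S\mathsf P\ge0$ with high probability. On this event, no hyperplane strictly separates $0$ from the compact convex set $\{(\ip{G_i}S+\xi_i)_i:S\in\K_L\}$, and hence $\Phi_G=0$. Lemma~\ref{lem:univ} gives $\EE\Phi_W\to0$.

\medskip\noindent\textbf{The case $\alpha=0$ --}
Now $d^{-1/2}=o(\theta)$. If $B=0$, the matrix $\Id_d/d$ suffices. Otherwise, put
\begin{equation}\label{eq:trunc}
\bar\xi_i:=\xi_i\mathbf 1\{|\xi_i|\le\theta^{-1/2}\|B\|_F\},\qquad y:=-\bar\xi/|\bar\xi|.
\end{equation}
By (G4), $|\bar\xi|=(1+o_\PP(1))\sqrt{2n}\|B\|_F\le(2/(1+\eps)+o_\PP(1))\sqrt d$. In particular $\|y\|_\infty=O_\PP(\sqrt{\theta/d})$, so Lemma~\ref{lem:sc} applies to $M:=d^{-1/2}\sum_iy_iW_i$, conditionally on $\xi$.

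Choose a polynomial $\psi>0$ with $\int\psi\,d\nu=1$ and $\mu:=\int s\psi\,d\nu>2/(1+\eps)$. A multiple of $1+(s+2)^{2m}$ works for large $m$. Set
\[
S:=\lambda\frac{\psi(M)}{\Tr\psi(M)}+(1-\lambda)\frac{\Id_d}d,\qquad\lambda:=\frac{|\bar\xi|}{\mu\sqrt d}.
\]
With high probability $\lambda\le1$ and $S\in\K_L$, for a constant $L$.

Write $M=M'+\tau W_1$ with $\tau:=y_1/\sqrt d$. Then $M'$ is independent of $x_1$. Both $\tau d$ and $\|\tau W_1\|_*$ are $O_\PP(\theta)$, so the conclusions of Lemma~\ref{lem:sc} also hold for $M'$. Expanding to first order in $\tau$ and using (G4),
\begin{align*}
\frac{x_1^\top M^jx_1}d&=\frac{x_1^\top M'^jx_1}d+\tau d\sum_{a+b=j-1}\frac{x_1^\top M'^ax_1}d\cdot\frac{x_1^\top M'^bx_1}d+O_\PP(\theta^2+\theta/d)\\
&=\frac{\Tr M^j}d+\tau d\,\nu_{j+1}+o_\PP(\theta).
\end{align*}
The second line uses the Catalan recursion $\sum_{a+b=j-1}\nu_a\nu_b=\nu_{j+1}$. It follows that
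\[
\ip{W_1}S=\lambda\mu\tau d+o_\PP(\theta)=-\bar\xi_1+o_\PP(\theta)=-\xi_1+o_\PP(\theta).
\]
By exchangeability and the boundedness of $\varphi$, we again get $\EE\Phi_W\to0$.

\medskip\noindent\textbf{From the bounded loss to moments --}
Let $S$ attain $\Phi_W$, with residuals $r_i$. Let $S^{(i)}\in\K_L$ minimize the same sum with its $i$-th term removed, chosen as a measurable function of $(x_j,\xi_j)_{j\ne i}$. Adding the two optimality inequalities shows that the $i$-th term is no larger at $S$ than at $S^{(i)}$. Since $\varphi(s)$ increases strictly with $|s|$,
\[
|r_i|\le|\ip{W_i}{S^{(i)}}+\xi_i|.
\]
The matrix $S^{(i)}$ is independent of $x_i$, and $\|S^{(i)}\|_F\le\sqrt{L/d}\le C\theta$. So (G4) gives $\EE r_i^4\le C\theta^4$. For any $A>0$ we have $s^2\le A(1+A)\varphi(s)+s^4/A^2$, and thus
\[
\frac{\EE|r|^2}{n\theta^2}\le A(1+A)\,\EE\Phi_W+\frac C{A^2}.
\]
Let $d\to\infty$ and then $A\to\infty$. As $n\theta^2=f(\alpha)d$, both claims follow.\qed

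\subsection{Proof of Lemma~\ref{lem:nuclear}}\label{sec:nuclear}

Let $p:=\lfloor d/2\rfloor$, so that $n\le(1-c)p^2$. Let $v_i,w_i\in\R^p$ be two disjoint blocks of coordinates of $x_i$. The matrix $H(y):=\sum_iy_iv_iw_i^\top$ is a block of $\sum_iy_ix_ix_i^\top$. By homogeneity, it suffices to prove $\|H(y)\|_*\ge\rho d^{3/2}$ on
\[
\mathcal Y:=\{y\in[-1,1]^n:T(y)=1\}.
\]

\noindent\textbf{Conditioning --}
For $|I|=d$, the determinant of $\sum_{i\in I}v_iv_i^\top$ is a product of $p$ independent variables $\chi^2_m$ with $d/2\le m\le d$. Each has $\EE(\chi_m^2/d)^{-d/8}\le C^d$. By Markov's inequality, for a small absolute constant $c_2>0$, the bound
\begin{equation}\label{eq:det}
\det\Big(\frac1d\sum_{i\in I}v_iv_i^\top\Big)\ge c_2^p
\end{equation}
fails with probability at most $e^{-dp}$. There are $e^{o(d^2)}$ sets $I$. So with high probability \eqref{eq:det} holds for all of them, and also $\max_i|v_i|^2\le d$. We condition on such $(v_i)$.

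For unit $y$, the norm $\|H(y)\|_*\le\sqrt p\,\|H(y)\|_F$ has mean at most $d^{3/2}$, and it is $\sqrt d$-Lipschitz in $(w_i)$. By (G1), it exceeds $3d^{3/2}$ with probability at most $e^{-2d^2}$. A $(1/2)$-net of size at most $5^n$ shows that, with high probability,
\begin{equation}\label{eq:upper}
\|H(y)\|_*\le6d^{3/2}|y|\qquad\text{for all }y\in\R^n.
\end{equation}

\noindent\textbf{A small-ball estimate --}
Fix $y\in\mathcal Y$. Let $y_*$ be its $d$-th largest absolute entry, and $b_i:=\min(y_i^2,y_*^2)$. Then $\sum_ib_i=dy_*^2+1$. The probability vector $b/\sum_ib_i$ has entries at most $1/d$, so it is a convex combination of the vectors $\mathbf 1_I/d$ with $|I|=d$. By \eqref{eq:det} and the concavity and monotonicity of $\log\det$,
\[
\det\Big(\sum_iy_i^2v_iv_i^\top\Big)\ge c_2^p.
\]
The $p$ columns of $H(y)$ are independent Gaussian vectors with covariance $\sum_iy_i^2v_iv_i^\top$. Hence $H(y)$ has density at most $C^{p^2}$.

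Urysohn's inequality bounds the volume of a convex body by that of the Euclidean ball with the same mean width. For the unit nuclear ball, this Euclidean ball has radius $\EE\|Z\|_\op/\EE\|Z\|_F\le C/\sqrt p$, where $Z$ is a $p\times p$ standard Gaussian matrix. The unit nuclear ball thus has volume at most $(Cp^{-3/2})^{p^2}$. Therefore
\[
\PP\big[\|H(y)\|_*\le7\rho d^{3/2}\big]\le(C\rho)^{p^2}.
\]

\noindent\textbf{The net --}
The set $\mathcal Y$ is covered by at most $n^d$ products of a cube $[-1,1]^d$ and a unit ball of $\R^{n-d}$. It therefore contains a $\rho$-net of size $e^{o(d^2)}(C/\rho)^n$. Since $n\le(1-c)p^2$, a union bound shows that, for a small constant $\rho$, with high probability $\|H(y)\|_*>7\rho d^{3/2}$ on the whole net. Together with \eqref{eq:upper}, this proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:axis}}\label{sec:axis}

By (G2), with high probability $\|n^{-1}\sum_iW_i\|_\op\le3\sqrt{d/n}$. On this event, averaging the constraints shows that every fit satisfies
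\begin{equation}\label{eq:trace}
\ip{W_i}\Sigma=1-\Tr\Sigma=O(\theta)\qquad(i\in[n]).
\end{equation}

\noindent\textbf{The case $\alpha=0$ --}
Write $x_i=(g_i,z_i)\in\R\times\R^{d-1}$. Truncate $\xi_i:=g_i^2-1$ as in \eqref{eq:trunc}, with $B=1$, and this time put $y:=\bar\xi/|\bar\xi|$. Then $\sum_iy_i=o_\PP(\sqrt n)$. The blocks of $\sum_iy_iW_i$ behave as follows.
\begin{itemize}
\item The top left entry is $|\bar\xi|=(1+o_\PP(1))\sqrt{2n}$.
\item The rest of the first column is $\sum_iy_ig_iz_i$, which has norm $O_\PP(\sqrt d)$.
\item The remaining diagonal block has norm at most $(2+o_\PP(1))\sqrt d$, by Lemma~\ref{lem:sc}.
\end{itemize}
The first column of $\Sigma\succeq0$ has norm at most $\sqrt{\Sigma_{11}\Tr\Sigma}$. Summing \eqref{eq:trace} against $y$, we get, simultaneously for all fits,
\[
(1+o_\PP(1))\sqrt{2n}\,\Sigma_{11}\le(2+o_\PP(1))\sqrt d+O_\PP(\sqrt d)\sqrt{\Sigma_{11}}.
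\]
Since $\Sigma_{11}\le\Tr\Sigma\le2$, this first gives $\Sigma_{11}=O_\PP(\theta)$. Substituting back gives $\Sigma_{11}\le(1+o_\PP(1))\sqrt{2d/n}$, as required.

\medskip
From now on $\alpha>0$, and we write $u=u_\alpha>0$ and $\theta_1:=(1+\eps/2)\theta$.

\medskip\noindent\textbf{A gap in the Gaussian model --}
Let $\K\subset\{S\succeq0:\Tr S\le1\}$ be compact. Let $\xi_i$ be i.i.d., independent of the $G_i$, with
\begin{equation}\label{eq:noise}
\EE\xi_i^2\ge2(1+\eps)^2\theta^2,\qquad\EE\xi_i^4\le C_1\theta^4.
\end{equation}
We claim that $\EE\Phi_G\ge c_3$ for some $c_3=c_3(\alpha,\eps,C_1)>0$. For $S\in\K$,
\[
-\ip GS\le\|(-G-u\sqrt d\,\Id_d)_+\|_F\|S\|_F+u\sqrt d.
\]
The first norm is a $1$-Lipschitz function of $G$ in Frobenius norm, with mean $(\sqrt{m_2(u)}+o(1))d$. Also $u^2d/\theta^2=(um_1(u)+o(1))d^2$, and $m_2(u)+um_1(u)/(1+\eps/2)^2<2\alpha$ by \eqref{eq:f}. By Cauchy--Schwarz and (G1), there is $\gamma=\gamma(\alpha,\eps)\in(0,1)$ such that, with probability at least $1-e^{-cn}$,
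\begin{equation}\label{eq:width}
-\ip GS\le(1-\gamma)\sqrt{2n(\|S\|_F^2+\theta_1^2)}\qquad\text{for all }S\in\K.
\end{equation}

Let $\eta\le\gamma/10$ be small. By \eqref{eq:noise}, with probability at least $3/4-o(1)$ we have $|\xi|^2\ge(2-o(1))n(1+\eps)^2\theta^2$ and $\|\xi\|_4^4\le4C_1n\theta^4$. Fix such a $\xi$. For small $\eta$, Cauchy--Schwarz gives $|\xi_I|^2\ge2n\theta_1^2$ for every $I\subset[n]$ with $|I|\ge(1-\eta)n$.

Fix such a set $I$, and let $h$ be standard Gaussian in $\R^I$. With probability at least $1-e^{-cn}$, we have $|h|^2\ge(1-\gamma/4)n$ and $|\ip h{\xi_I}|\le\gamma\sqrt n\,|\xi_I|/4$. These imply
\[
\big|\sqrt2\|S\|_Fh+\xi_I\big|\ge(1-\gamma/2)\sqrt{2n(\|S\|_F^2+\theta_1^2)}\qquad\text{for all }S.
\]
Combining this with \eqref{eq:width} and Proposition~\ref{prop:gordon},
\[
\PP\Big[\min_{S\in\K}\big|(\ip{G_i}S+\xi_i)_{i\in I}\big|\le\eta\theta\sqrt n\Big]\le4e^{-cn},
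\]
where $c$ does not depend on $\eta$. For small $\eta$, a union bound shows that with high probability this event occurs for no $I$. Then every $S\in\K$ has more than $\eta n$ residuals of absolute value above $\eta\theta$, so $\Phi_G\ge\eta\varphi(\eta)$. The claim follows with $c_3=\eta\varphi(\eta)/2$.

\medskip\noindent\textbf{Reducing to a net --}
Let $\kappa>0$ be a small constant and $r:=\lceil\kappa d\rceil$. The constants $C$ below do not depend on $\kappa$. Suppose that some fit has $\|\Sigma\|_\op>(1+2\eps)\theta$. Split $\Sigma$ into its part on the top $r$ eigenvectors and the remainder. Rescale both so that the first part has Frobenius norm $(1+\eps)\theta$. The scaling factor is at most $(1+\eps)/(1+2\eps)$. By \eqref{eq:trace}, we obtain $B,S\succeq0$ and $|b|\le C\theta$ such that
\[
\|B\|_F=(1+\eps)\theta,\qquad\Tr S\le1,\qquad\|S\|_\op\le\frac1{\kappa d},\qquad\ip{W_i}{B+S}=b\quad(i\in[n]).
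\]
Here $B=U\Diag(\lambda)U^\top$, where $U\in\R^{d\times r}$ has orthonormal columns and $SU=0$.

Approximate $U$ within $\kappa$ in operator norm by an orthonormal frame $U'$. Approximate $\lambda$ within $\kappa\theta$ by a vector $\lambda'$ of the same norm, and $b$ within $\kappa\theta$ by $b'$. The triple $(U',\lambda',b')$ can be taken from a deterministic net of size at most $\exp(C\kappa\log(1/\kappa)d^2)$. Put
\[
B':=U'\Diag(\lambda')U'^\top,\qquad P':=\Id_d-U'U'^\top,\qquad S':=P'SP'.
\]
Then $\|B-B'\|_F\le C\kappa\theta$, and $\|S-S'\|_F\le4\kappa\|S\|_F\le C\sqrt\kappa\,\theta$.

To each net point we associate the quantity $\Phi_W$ defined by
\[
\xi_i:=\ip{W_i}{B'}-b',\qquad\K:=\{S\succeq0:\ SU'=0,\ \Tr S\le1,\ \|S\|_\op\le1/(\kappa d)\}.
\]
Note that $S'\in\K$. With probability at least $3/4$, the supremum in \eqref{eq:lip} is at most $C$. On this event, since $\varphi$ is $1$-Lipschitz, the existence of $\Sigma$ forces $\Phi_W\le C\sqrt\kappa$ at some net point.

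\medskip\noindent\textbf{Controlling the net points --}
Fix a net point. By (G4), the $\xi_i$ satisfy \eqref{eq:noise}, with $C_1$ independent of $\kappa$. They depend only on the vectors $U'^\top x_i$, whereas the variables $\ip{W_i}S$, $S\in\K$, depend only on the vectors $P'x_i$. These two families are independent. Lemma~\ref{lem:univ} therefore applies conditionally on $\xi$, and gives $\EE\Phi_W\ge c_3-o(1)$, uniformly over the net.

Changing one point $x_i$ changes $\Phi_W$ by at most $1/n$. The bounded differences inequality gives $\PP[\Phi_W\le c_3/2]\le\exp(-c_3^2n/3)$. Choose $\kappa$ so small that $C\sqrt\kappa<c_3/2$ and the net has at most $\exp(c_3^2n/4)$ points. A union bound shows that, with probability at least $3/4-o(1)$, no fit has $\|\Sigma\|_\op>(1+2\eps)\theta$.\qed

\end{document}
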